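# Multi-breathers of the defocusing semi-discrete nonlinear Schrödinger equation with nonzero backgrounds: An exact regularity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi double Casoratians give explicit solutions of the defocusing semi-discrete nonlinear Schrödinger (sdNLS) equation, but these solutions may blow up. For every $N$ and every plane wave amplitude $a>0$, $a\ne1$, we determine which stationary $N$-breathers are regular for all values of their phases. The criterion consists of finitely many explicit inequalities. For rationally independent frequencies it is necessary and sufficient for the boundedness of each individual solution. It implies an exclusion principle: the breathers occupy $N$ pairwise disjoint bonds of the lattice. Every such configuration occurs, and we find all spectra for which the criterion can be met.

**Keywords:** Ablowitz–Ladik equation, double Casoratian, nonzero background, Kuznetsov–Ma breather, regularity.

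## 1 Introduction

This paper determines which stationary multi-breathers of the defocusing sdNLS, or Ablowitz–Ladik, equation [1]
$$i\partial_tQ_n=(1-|Q_n|^2)(Q_{n+1}+Q_{n-1})-2Q_n \tag{1.1}$$
exist for all time. The background is the plane wave
$$q=ae^{2ia^2t},\qquad a>0,\quad a\neq1. \tag{1.2}$$

Deng, Chen, Chen and Zhang [2] solved the sdNLS equations on nonzero backgrounds by quotients of quasi double Casoratians of any order. They gave no condition under which the denominators are free of zeros. For (1.1) this matters, because a solution with $|Q_n|>1$ at some site can blow up [3, 4, 5].

A singular curve can, however, hide between two lattice sites. Ohta and Yang [3] found this for rogue waves, and Ortiz and Prinari [6] for Kuznetsov–Ma (KM) breathers. The closest results to ours are those of Boadi et al. [7] for $a>1$ and of Coppini and Prinari [8] for $a<1$. They obtained the regularity condition for one KM breather and presented regular two-breather examples. To our knowledge, no exact criterion was known for $N\ge2$.

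We give such a criterion for all $N$ and both ranges of $a$ (Theorem 2). From it we derive the exclusion principle (Theorem 3) and all possible positions and spectra (Theorem 4). We also show that a generic travelling breather destroys regularity, which is why the stationary case is the natural one to classify.

The proof turns the zeros of the Casoratian into a linear problem on the cone of nonnegative polynomials. It borrows several known ideas: diagonal multipliers [9] and their logarithmic convexity [10], vertex tests for real interval matrices [11], and the description of zero-free tori by amoebas [12]. For general matrices, neither multipliers nor real vertices give an exact test for complex phases. The new point is that here both do.

Sec. 2 rewrites the Casoratian as a real determinant, and Sec. 3 locates its zeros. The criterion is proved in Sec. 4 and applied in Sec. 5. Conclusions are in Sec. 6, and an appendix contains the proof of the key lemma.

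## 2 Quasi double Casoratians with a plane wave background

### 2.1 The solution formula

A bar denotes complex conjugation. Let $\alpha=1-a^2$, let $A$ be an invertible $2N\times2N$ matrix, and put $K=A-A^{-1}$. Suppose that
$$\begin{aligned}
\alpha^{1/2}\Phi_{n+1}&=A\Phi_n+q\Psi_n, & 2i\partial_t\Phi_n&=(K^2-2a^2)\Phi_n+2qK\Psi_n,\\
\alpha^{1/2}\Psi_{n+1}&=\bar q\Phi_n+A^{-1}\Psi_n, & 2i\partial_t\Psi_n&=2\bar qK\Phi_n-(K^2-2a^2)\Psi_n .
\end{aligned}\tag{2.1}$$
Write $|k..l;\,k'..l'|$ for the determinant with columns $A^k\Phi_n,A^{k+2}\Phi_n,\dots,A^l\Phi_n$ followed by $A^{k'}\Psi_n,A^{k'+2}\Psi_n,\dots,A^{l'}\Psi_n$. Set
$$\begin{aligned}
F_n&=|1..2N-1;\,0..2N-2|,\\
G_n&=|0..2N;\,1..2N-3|+(-1)^{N-1}q\,|0..2N-2;\,1..2N-1|,\\
\tilde G_n&=|2..2N-2;\,-1..2N-1|+(-1)^{N-1}\bar q\,|0..2N-2;\,1..2N-1|.
\end{aligned}$$
Theorem 1 of [2], with its formula (3.7), gives
$$\begin{aligned}
F_n^2-\alpha F_{n+1}F_{n-1}&=G_n\tilde G_n,\\
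i(F_n\partial_tG_n-G_n\partial_tF_n)&=\alpha(G_{n+1}F_{n-1}+G_{n-1}F_{n+1})-2G_nF_n.
\end{aligned}\tag{2.2}$$

We use the classical reduction of [2], separating the factor $\alpha^{1/2}$ because it may be imaginary. Let $(\phi_j,\psi_j)$ solve the scalar form of (2.1) with $A=z_j$ and with $\alpha^{1/2}$ omitted. Take
$$A=\mathrm{diag}(z_1,\dots,z_N,1/\bar z_1,\dots,1/\bar z_N),\qquad
\Phi_n=\alpha^{-n/2}\binom{\phi}{\bar\psi},\qquad \Psi_n=\alpha^{-n/2}\binom{\psi}{\bar\phi}.$$
Remove the common factor $\alpha^{-Nn}$ from the determinants. Then conjugate them, exchange the two blocks of rows, and multiply by $A^{2N-1}$. Up to a reversal of the columns, this sends $F_n$ to $F_n$ and $\tilde G_n$ to $G_n$. Hence $\tilde G_n/F_n=\bar Q_n$, where $Q_n=G_n/F_n$, and $Q$ solves (1.1) away from the zeros of $F$.

### 2.2 A real form of the denominator

Put
$$\chi=\operatorname{sgn}(a-1),\qquad b=\frac{|a-1|}{a+1},\qquad \beta=\sqrt b,\qquad x=y^2,$$
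$$v(y)=\frac{\beta-y}{\beta+y},\qquad \zeta(y)=\frac{(\beta+y)(1+\chi\beta y)}{(\beta-y)(1-\chi\beta y)}.$$
Then $\zeta v(1+av)=a+v$ and $\zeta(-y)=1/\zeta(y)$, and $\zeta$ is a real Möbius function of $y+\chi/y$. Define
$$\Lambda(y)=\frac{1+av(\chi/y)}{1+av(y)}=\chi\frac{x-b}{1-bx},$$
$$\omega(y)=a(\zeta-1)\big(v(y)-v(\chi/y)\big)=\frac{8a^2\beta\,y(\chi x-1)}{(a+1)(x-b)(1-bx)}.$$
For $z^2=\zeta(y)$, substitution shows that the scalar system has the solutions $\mathbf e(y)$ and $\mathbf e(\chi/y)$, where
$$\mathbf e(y)=[z(1+av(y))]^n\,e^{-i\omega(y)t/2}\,\big(e^{ia^2t},\ zv(y)e^{-ia^2t}\big).$$

Choose $y_1,\dots,y_N$ with $|y_j|>1$ and $x_j=y_j^2\ne1/b$, such that the $2N$ numbers $\zeta(y_j)$, $1/\overline{\zeta(y_j)}$ are distinct. Write $\Lambda_j=\Lambda(y_j)$ and $\omega_j=\omega(y_j)$. Note that $|\Lambda_j|>1$. Take $(\phi_j,\psi_j)=\mathbf e(y_j)+d_j\mathbf e(\chi/y_j)$ with $d_j\ne0$.

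For a polynomial $g$ of degree at most $2N-1$, let $g^\natural(y)=y^{2N-1}g(\chi/y)$. Consider the real space of polynomials
$$g(y)=U(y^2)+iyV(y^2),\qquad U,V\text{ real},\quad \deg U,\deg V\le N-1. \tag{2.3}$$
For $E\in\mathbb C^N$, let $\mathcal F(E)$ be the determinant of the real linear map
$$g\longmapsto\big(g(y_j)-E_jg^\natural(y_j)\big)_{j=1}^N\in\mathbb C^N\simeq\mathbb R^{2N}. \tag{2.4}$$

**Lemma 1.** *Up to a nonzero constant and an exponential factor in $(n,t)$, $F_n$ equals*
$$f_n(t)=\mathcal F\big(C_1\Lambda_1^ne^{i\omega_1t},\dots,C_N\Lambda_N^ne^{i\omega_Nt}\big),$$
*where $C_j$ is a fixed nonzero multiple of $d_j$. Consequently*
$$1-|Q_n|^2=(1-a^2)\frac{f_{n+1}f_{n-1}}{f_n^2}. \tag{2.5}$$

*Proof.* Remove $e^{\pm ia^2t}$ from the columns of $F_n$. Let the resulting matrix act on the coefficients of two polynomials $P_1,P_2$ of degree at most $N-1$, and write
$$h(y)=P_1(\zeta)+vP_2(\zeta)=\frac{g(y)}{D(y)},\qquad D=(\beta+y)[(\beta-y)(1-\chi\beta y)]^{N-1}.$$
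The map $(P_1,P_2)\mapsto g$ is injective, since $\zeta$ is invariant under $y\mapsto\chi/y$ and $v$ is not. It is therefore a bijection onto the polynomials of degree at most $2N-1$.

Up to an exponential factor, row $j$ gives $h(y_j)+d_j\Lambda_j^ne^{i\omega_jt}h(\chi/y_j)$. This is a multiple of the $j$-th entry of (2.4), with $C_j=-d_jD(y_j)/D^\natural(y_j)$. The identity $v(y)h(-y)=\zeta^{1-N}g(-y)/D(y)$ shows that, on the space (2.3), row $N+j$ gives a multiple of the conjugate entry. This proves the first claim, and (2.5) follows from (2.2). ∎

A nonzero $g$ in (2.3) cannot vanish at all $2N$ points $y_j,-\bar y_j$. Thus $\mathcal F(0)\neq0$. Likewise $\mathcal F(E)/\prod|E_j|^2$ has a nonzero limit when all $E_j\to\infty$.

Call $Q$ **regular** if no $F_n$ vanishes identically and no $G_n/F_n$ has a pole at a real time. The next lemma shows that zeros of the denominator cannot all cancel.

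**Lemma 2.** *If no $f_k$ vanishes identically and $f_n(t_0)=0$, then some $Q_k$ has a pole at $t_0$. Hence $Q$ is regular if and only if $f$ has no zero on $\mathbb Z\times\mathbb R$.*

*Proof.* Suppose all $Q_k$ are analytic at $t_0$. By (1.1),
$$\partial_t(1-|Q_k|^2)=-2(1-|Q_k|^2)\operatorname{Im}\big(\bar Q_k(Q_{k+1}+Q_{k-1})\big).$$
By (2.5), $1-|Q_k|^2$ is not identically zero, so it is nonzero at $t_0$. The orders $m_k$ of $f_k$ at $t_0$ therefore satisfy $m_{k+1}+m_{k-1}=2m_k$. Since $\mathcal F(0)\ne0$, we have $m_k=0$ for $k\ll0$, and hence for all $k$. ∎

The breathers are stationary when all $\omega_j$ are real. Since $\omega^2=(z-z^{-1})^2((z-z^{-1})^2+4a^2)$ and $|\zeta|\ne1$, this forces $\zeta(y_j)$, and then $y_j$, to be real. Exchanging rows $j$ and $N+j$ changes the sign of $y_j$.

Until Sec. 5.3 we therefore consider the **KM $N$-breathers**: the $y_j>1$ are distinct, $x_j\ne1/b$, and $C_j\in\mathbb C\setminus\{0\}$.

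## 3 Convex approach to the zeros of the Casoratian

### 3.1 Nonnegative polynomials

For a real polynomial $P$ of formal degree $d$, put $P^*(x)=x^dP(1/x)$. For real $y$ and $g$ as in (2.3), we have $g^\natural=yU^*+i\chi V^*$. Therefore
$$|g(y)|^2=H(x),\qquad |g^\natural(y)|^2=H^*(x),\qquad H=U^2+xV^2, \tag{3.1}$$
where $H$ has formal degree $2N-1$.

These $H$ fill the cone $\mathcal C$ of polynomials of degree at most $2N-1$ that are nonnegative on $[0,\infty)$. This is the Markov–Lukács theorem. Explicitly, a factor $x+c$ with $c\ge0$ comes from $\sqrt c+iy$, and a factor $(x-s^2)(x-\bar s^2)$ comes from $(y-s)(y+\bar s)$.

For $R\in(0,\infty)^N$ define
$$\ell_j(H)=H(x_j)-R_j^2H^*(x_j).$$
Call $H\in\mathcal C\setminus\{0\}$ a **null polynomial** for $R$ if all $\ell_j(H)$ vanish. For $I\subset\{1,\dots,N\}$, let $\Omega_I$ be the open set of those $R$ for which some
$$L=\sum_jc_j\ell_j,\qquad c_j<0\ (j\in I),\quad c_j>0\ (j\notin I),$$
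is strictly positive on $\mathcal C\setminus\{0\}$.

**Lemma 3.** *The following are equivalent: $\mathcal F$ has no zero on the torus $|E_j|=R_j$; $R$ has no null polynomial; $R\in\Omega_I$ for some $I$. Moreover, if $c\ne0$ and $L=\sum c_j\ell_j\ge0$ on $\mathcal C$, then every $c_j\neq0$.*

*Proof.* We start with the last statement. Write
$$L(H)=\sum_{c_j\ne0}\big(m_jH(p_j)-m_j'H(1/p_j)\big),\qquad m_j,m_j'>0, \tag{3.2}$$
where $p_j=x_j$ if $c_j>0$ and $p_j=1/x_j$ if $c_j<0$. If there were fewer than $N$ terms, $L$ would be negative on $\prod(x-p_j)^2\in\mathcal C$.

The first equivalence follows from (2.4) and (3.1). The cone $\mathcal C$ has a compact convex base. By separation, $\bigcap\ker\ell_j$ misses this base exactly when some combination of the $\ell_j$ is positive on it. This gives the second equivalence. ∎

### 3.2 Reduction to sign conditions

Define
$$\gamma_{jk}=\frac{x_jx_k-1}{|x_j-x_k|},\qquad 
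Z(r)=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}r_j\prod_{j\in S,\,k\notin S}\gamma_{jk}. \tag{3.3}$$
We say that $R$ has **type** $I$ if
$$\boxed{\ \Big(\prod_{j\in I}\sigma_j\Big)\,Z(\sigma_1R_1y_1^{\nu},\dots,\sigma_NR_Ny_N^{\nu})>0\quad\text{for all }\sigma\in\{\pm1\}^N,\ \nu=\pm1.\ } \tag{3.4}$$

Let $T_S^\nu$ be the term of (3.3) indexed by $S$, evaluated at $r_j=R_jy_j^\nu$. Averaging (3.4) over $\sigma$ with the weight $1-\prod_{j\in I\triangle S}\sigma_j$ gives
$$T_I^\nu>T_S^\nu\qquad(S\ne I,\ \nu=\pm1). \tag{3.5}$$
So the type, if it exists, is the index of the largest term. Conversely, $R$ has type $I$ whenever
$$T_I^\nu>\sum_{S\ne I}T_S^\nu\qquad(\nu=\pm1). \tag{3.6}$$

To see how $Z$ arises, note that for $\deg U\le N-1$,
$$\begin{aligned}
\ell_j(U^2)&=U(x_j)^2-(R_jy_j)^2U^*(x_j)^2,\\
\ell_j(xU^2)&=x_j\big[U(x_j)^2-(R_j/y_j)^2U^*(x_j)^2\big].
\end{aligned}$$
The linear system $U(x_j)=r_jU^*(x_j)$ has determinant
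$$\Delta(r)=\det\big(x_j^{k-1}-r_jx_j^{N-k}\big)_{j,k=1}^N=Z(\varepsilon_1r_1,\dots,\varepsilon_Nr_N)\prod_{j<k}(x_k-x_j). \tag{3.7}$$
Here $\varepsilon_j=(-1)^m$ when $x_j$ is the $m$-th smallest of the $x$'s. Formula (3.7) follows by expanding in the rows, since each term is a Vandermonde determinant in the points $x_j^{\pm1}$.

Thus a null polynomial of the form $U^2$ or $xU^2$ exists exactly when one of the numbers in (3.4) vanishes. The key lemma says that these special polynomials control the boundary of $\Omega_I$.

**Lemma 4.** *Suppose that $R$ has a null polynomial and that $\sum c_j\ell_j\ge0$ on $\mathcal C$ for some $c\ne0$. Then $R$ has a null polynomial of the form $U^2$ or $xU^2$.*

Appendix A contains the proof.

**Theorem 1.** *$R\in\Omega_I$ if and only if $R$ has type $I$. In particular, $\mathcal F$ has no zero on the torus $|E_j|=R_j$ if and only if $R$ has a type.*

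*Proof.* For $0<\tau\le1$, let $R^\tau_j=\tau R_j$ for $j\notin I$ and $R_j^\tau=R_j/\tau$ for $j\in I$.

Both properties persist as $\tau$ decreases. For $\Omega_I$ the same $c$ works. For the type, $Z(r)/\prod_{j\in I}r_j$ is affine in each $r_j$ with $j\notin I$ and in each $1/r_j$ with $j\in I$. Positivity at the vertices of a box therefore implies positivity inside.

Both properties also hold for small $\tau$. The type follows from (3.6). For $\Omega_I$, choose $c$ so that $L(H)\to\sum_jH(p_j)$ as $\tau\to0$. This limit is positive on $\mathcal C\setminus\{0\}$, because $H$ cannot have $N$ double zeros.

If $R\in\Omega_I$, no $R^\tau$ has a null polynomial. The numbers in (3.4) then keep their signs along the path, so $R$ has type $I$.

Conversely, suppose $R$ has type $I$ but $R\notin\Omega_I$. Let $\tau_0$ be the least $\tau$ with $R^\tau\notin\Omega_I$. The point $R^{\tau_0}$ has type $I$, so by the previous paragraph it lies in no other $\Omega_{I'}$. By Lemma 3 it has a null polynomial. A limit of normalized vectors $c$ as $\tau\uparrow\tau_0$ gives $c\ne0$ with $L\geq0$ on $\mathcal C$. By Lemma 4, one of the numbers (3.4) vanishes at $R^{\tau_0}$, a contradiction. ∎

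## 4 Regularity of solutions

Put $R(n)=(|C_j||\Lambda_j|^n)_{j=1}^N$. By (3.6), $R(n)$ has type $\emptyset$ for $n\ll0$ and type $\{1,\dots,N\}$ for $n\gg0$. Condition (b) below therefore concerns only finitely many sites.

**Theorem 2.** *For KM $N$-breathers with given $y_j$ and $|C_j|$, the following are equivalent.*

*(a) $Q$ is regular for every choice of the phases $\arg C_j$.*

*(b) For every $n\in\mathbb Z$, $R(n)$ has a type.*

*In that case $Q$ is bounded on $\mathbb Z\times\mathbb R$, and $|Q_n|\to a$ as $|n|\to\infty$, uniformly in $t$.*

*If $\omega_1,\dots,\omega_N$ are rationally independent and (b) fails, then $Q$ is unbounded for every choice of phases. For almost all such $(|C_j|)$, and all phases, $Q$ has poles at arbitrarily large positive and negative times.*

Rational independence holds for almost every $(y_j)$, because $\omega$ is a nonconstant rational function.

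*Proof.* The equivalence follows from Lemma 2 and Theorem 1. The limits of $\mathcal F$ at $0$ and $\infty$, together with (2.5), give $|Q_n|\to a$ uniformly. At the remaining finitely many sites, boundedness follows from compactness of the tori.

Now let the frequencies be independent, so that every half-orbit is dense in the torus of phases. The function $\mathcal F$ does not vanish identically on any torus. Indeed, its coefficient of $E_1\cdots E_N$ is a nonzero multiple of the Vandermonde determinant of the points $\chi/y_j,-y_j$, and no other monomial has the same Fourier character. So no $f_n$ vanishes identically, whatever the phases.

Suppose $Q$ is bounded for one choice of phases. By (2.5), $|f_{n+1}f_{n-1}|\le Mf_n^2$ along its orbit. By density this holds for all phases. All these solutions are then bounded, which gives (a).

It remains to produce poles. Let $R=R(n)$ have no type. After discarding a set of measure zero, we may assume that none of the numbers in (3.4) vanishes. Then the $N$-dimensional space $\mathcal S=\bigcap\ker\ell_j$ meets the interior of $\mathcal C$, since otherwise a separating functional would contradict Lemma 4.

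The values $h_j=H^*(x_j)$ parametrize $\mathcal S$. The resultant of $H$ and $H^*$ is a polynomial in $(R,h)$, and it is nonzero for $H=(x+2)^{2N-1}$. So for almost every $R$ we can choose $H\in\mathcal S\cap\operatorname{int}\mathcal C$ coprime to $H^*$.

Write $H(y^2)=g(y)g(-y)$, with $g$ as in (2.3) and all its zeros in the upper half-plane. Since $g(y)$ and $g(-y)$ are coprime, the map $g\mapsto H$ has injective differential there and is a local diffeomorphism. The local preimage of $\mathcal S$, modulo scaling, is thus a manifold of dimension $N-1$. The map
$$g\longmapsto\big(g(y_j)/g^\natural(y_j)\big)_j$$
sends it into the zero set of $\mathcal F$ on the torus.

This map is injective. If $g_1,g_2$ have the same image, then $g_1g_2^\natural-g_2g_1^\natural$ vanishes at the $4N$ points $\pm y_j^{\pm1}$. Its degree is at most $4N-2$, so it is zero. Since $g_1$ and $g_1^\natural$ are coprime, $g_2$ is a multiple of $g_1$.

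An injective smooth map has full rank somewhere, so the zero set contains a piece of smooth hypersurface. If the time flow were everywhere tangent to this piece, $\mathcal F$ would vanish on a segment of an orbit. By analyticity and density it would then vanish on the whole torus, which is false. Hence the flow crosses the piece transversally at some point, and every half-orbit meets it. Lemma 2 gives the poles. ∎

**Remark 1.** For $N=1$, condition (b) says that $|C_1||\Lambda_1|^n\notin[1/y_1,y_1]$ for all $n$. This is the one-breather condition of [7, 8].

For $N=2$, put $r_j=R_jy_j^\nu$ and $\gamma=\gamma_{12}$. Types $\emptyset$ and $\{1\}$ require, for both signs $\nu$,
$$\begin{aligned}
\emptyset:&\quad \gamma(r_1+r_2)<1+r_1r_2, &\gamma|r_1-r_2|&<1-r_1r_2,\\
\{1\}:&\quad \gamma(r_1+r_2)>1+r_1r_2, &\gamma(r_1-r_2)&>|1-r_1r_2|.
\end{aligned}$$
Replacing each $r_j$ by $1/r_j$ gives the two complementary types.

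## 5 Structure and dynamics of solutions

### 5.1 An exclusion principle

Assume (b), and let $I_n$ be the type of $R(n)$. Call the bond $\{n,n+1\}$ **occupied** if $|I_{n+1}|\ne|I_n|$. For $N=1$ this is the bond that hides the singular curve.

**Theorem 3.** *Under condition (b) the following hold.*

*(i) Exactly $N$ bonds are occupied, and no two of them share a site.*

*(ii) If $a>1$, then $|Q_n(t)|>1$ everywhere. If $a<1$, then for all $t$ we have $|Q_n(t)|>1$ at the $2N$ sites of the occupied bonds and $|Q_n(t)|<1$ elsewhere.*

*(iii) For every $j$,*
$$x_j+\frac1{x_j}<\frac{2(a+1)}{|a-1|}. \tag{5.1}$$

*Proof.* (i) Let $\Omega^J_I$ denote the sets of Sec. 3.1 built from the points $x_j$, $j\in J$. We use three properties.

*Reflection.* Replacing $H$ by $H^*$ shows that $R\in\Omega_I^J$ implies $1/R\in\Omega^J_{J\setminus I}$.

*Convexity.* Each $\Omega_I^J$ is convex in $\log R$. Indeed, $L$ is positive exactly when it is positive on all nonzero $x^eU^2$, $e=0,1$. By (3.2), this means
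$$\big\|\mathrm{diag}(m')^{1/2}\,M_e\,\mathrm{diag}(m)^{-1/2}\big\|<1,$$
where $M_e$ takes the values of $x^{e/2}U$ at the points $p_j$ to its values at the points $1/p_j$. By Hadamard's three-lines theorem, the logarithm of this norm is convex in $(\log m,\log m')$. These variables are affine in $(\log|c|,\log R)$.

*Restriction.* Let $R\in\Omega_I$, and put $W=\prod_{j\notin J}(x-p_j)$ and $\mu_j=|W^*(x_j)/W(x_j)|$ for $j\in J$. Apply $L$ to $W^2H$, with $H$ in the cone of degree $2|J|-1$. The terms with $j\notin J$ are nonpositive. Dropping them gives $(\mu_jR_j)_{j\in J}\in\Omega^J_{I\cap J}$.

Now let $J=I_n\triangle I_{n+k}$ have $M\ge1$ elements. The sites $n$ and $n+k$ give the same $W$. Restrict both to $J$, reflect the second, and take the geometric mean. This yields
$$\big(|\Lambda_j|^{-k/2}\big)_{j\in J}\in\Omega^J_{I_n\cap J}. \tag{5.2}$$

Take $k=2$. If $M\ge2$, then $(1-bx)^2(1+x)^{2M-3}$ is a null polynomial for (5.2), which is impossible. Hence $|I_n\triangle I_{n+2}|\le1$.

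Take $k=1$, and suppose $|I_{n+1}|<|I_n|$. Then $u=|J\setminus I_n|<M/2$, so we may form
$$H=(1+x)^{2M-1-4u}\prod_{j\in J\setminus I_n}(x-x_j)^2(1-x_jx)^2 .$$
This satisfies $H^*=H$. Thus $\ell_j(H)=0$ on $J\setminus I_n$, while $\ell_j(H)=(1-|\Lambda_j|^{-1})H(x_j)>0$ on $J\cap I_n$. So $L(H)<0$, contradicting (5.2).

Therefore $|I_n|$ rises monotonically from $0$ to $N$, by at most one in any two consecutive steps. This is (i).

(ii) For real $E$, the map (2.4) splits into its $U$ and $V$ parts. So $\mathcal F(E)$ is a constant multiple of $\Delta\big((E_jy_j)_j\big)\,\Delta\big((\chi E_j/y_j)_j\big)$. On a zero-free torus $\mathcal F$ has constant sign. By (3.4) and (3.7), the sign of $f_n$ is therefore a fixed sign times $\chi^{|I_n|}$. Now use (2.5) and (i).

(iii) Suppose $I=I_n\ne I'=I_{n+1}$. By (3.5), $T_I^{+1}>T_{I'}^{+1}$ at site $n$, and $T_{I'}^{-1}>T_I^{-1}$ at site $n+1$. Multiplying these inequalities gives
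$$\prod_{j\in I'}\frac{|\Lambda_j|}{x_j}>\prod_{j\in I}\frac{|\Lambda_j|}{x_j}.$$
By the proof of (i), each $j$ satisfies $I_{n+2}=I_n\sqcup\{j\}$ for some $n$. Hence $|\Lambda_j|>x_j$.

This inequality is equivalent to (5.1). Both hold when $1<x_j<1/b$, and for $x_j>1/b$ both read $bx_j^2-2x_j+b<0$. ∎

### 5.2 Existence of regular multi-breathers

The restrictions (i) and (iii) are each sharp.

**Theorem 4.** *Fix $a>0$, $a\ne1$, and $N\geq1$.*

*(i) For any KM spectrum satisfying (5.1), there are $|C_j|$ satisfying (b).*

*(ii) Any $N$ pairwise disjoint bonds are the occupied bonds of some KM $N$-breather satisfying (b).*

*Proof.* Choose bond centres $\xi_1<\dots<\xi_N$ in $\mathbb Z+\frac12$, and set
$$|C_j|=|\Lambda_j|^{-\xi_j}\prod_{k<j}\gamma_{jk}\prod_{k>j}\gamma_{jk}^{-1}.$$
At site $n$, let $I=\{j:\xi_j<n\}$. For $j\in S$, let $B_j$ be the set of $k\notin S$ with $\xi_k$ between $n$ and $\xi_j$. Cancelling factors in (3.3) gives
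$$\frac{T^\nu_{I\triangle S}}{T^\nu_I}\le\prod_{j\in S}\Big(y_j|\Lambda_j|^{-|n-\xi_j|}\prod_{k\in B_j}\gamma_{jk}^2\Big)\prod_{j\in S\cap I,\ k\in S\setminus I}\gamma_{jk}^2. \tag{5.3}$$
By (3.6), it suffices to make the sum over $S\ne\emptyset$ less than $1$ at every site.

(i) Let $\xi_j$ be a centre nearest to $n$. The set $S=\{j\}$ contributes at most $y_j|\Lambda_j|^{-1/2}$, which is less than $1$ by (5.1). Every other $S$ involves a centre at distance at least half the smallest gap between centres. These contributions tend to zero, uniformly in $n$, as the gaps grow.

(ii) Now the centres are prescribed, with gaps at least $2$. For $\lambda\ge2$, choose $x_j\in(1,1/b)$ with $|\Lambda_j|=\lambda^j$. Then $y_j<b^{-1/2}$ and
$$\gamma_{jk}=\frac{\lambda^{j+k}-1}{|\lambda^j-\lambda^k|}\le2\lambda^{\min(j,k)}.$$
So (5.3) is at most $c(N,b)\lambda^{-\mathcal E}$, where
$$\mathcal E=\sum_{j\in S}j\big(|n-\xi_j|-2|B_j|\big)-2\sum_{j\in S\cap I,\ k\in S\setminus I}\min(j,k).$$

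All centres on one side of $n$ are at distance at least $\frac12$, and all those on the other side at distance at least $\frac32$. For the $m$-th element of $S$ counted outwards from $n$, the bracket is accordingly at least $\frac12+2(m-1)$ or $\frac32+2(m-1)$.

Let $u_h$ and $w_h$ count the elements $j\ge h$ of $S$ on these two sides. Summing by levels $h$, we get
$$\mathcal E\ge\sum_{h=1}^N\Big(u_h^2-\frac{u_h}2+w_h^2+\frac{w_h}2-2u_hw_h\Big)\ge\frac12\sum_{h=1}^N|u_h-w_h|\ge\frac12,$$
because $u_h+w_h=1$ at $h=\max S$. A sufficiently large $\lambda$ completes the proof. ∎

### 5.3 Travelling breathers

We return to the complex parameters of Sec. 2.2.

**Theorem 5.** *Suppose $\operatorname{Im}\omega_1\ne0$, and put $s=\log|\Lambda_1|/\operatorname{Im}\omega_1$. Assume that $\vartheta=\arg\Lambda_1+s\operatorname{Re}\omega_1\notin\pi\mathbb Q$, and that $\log|\Lambda_j|\ne s\operatorname{Im}\omega_j$ for $j\ge2$. Then $Q$ is not regular, whatever the $C_j\neq0$.*

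*Proof.* On $t=ns+\tau$ we have $E_1=C_1e^{in\vartheta+i\omega_1\tau}$. As $n\to\infty$, every other $E_j$ tends to $0$ or $\infty$, locally uniformly in $\tau$. In the second case divide entry $j$ of (2.4) by $E_j$. This does not change the sign of $\mathcal F$.

The limiting equations for $j\ge2$ are $g(p_j)=0$, with $p_j=y_j$ or $\chi/y_j$. Their solutions are
$$g=(u_0+iu_1y)\prod_{j\ge2}(y-p_j)(y+\bar p_j),\qquad u_0,u_1\in\mathbb R.$$
The limiting determinant is therefore a nonzero multiple of the one for $N=1$, namely
$$(1+\chi|E|^2)\operatorname{Re}y_1-(\chi+|y_1|^2)\operatorname{Re}E,$$
where $E$ is a fixed nonzero multiple of $E_1$.

Here $\operatorname{Re}y_1\ne0$, because $|\zeta(y_1)|\ne1$. For real $E$ this quadratic has discriminant $|y_1^2-\chi|^2>0$, so it takes both signs. The spirals $\tau\mapsto C_1e^{i\theta+i\omega_1\tau}$ cover $\mathbb C\setminus\{0\}$, and each approaches $0$. Hence the sign changes along the spiral for a nonempty open set of $\theta$.

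Since $n\vartheta$ is dense modulo $2\pi$, infinitely many $f_n$ have a zero. Lemma 2 applies. ∎

## 6 Conclusions

For the defocusing equation on a plane wave, the Casoratian formula of [2] now comes with an exact regularity test for stationary breathers of every order. The test extends the one-breather conditions of [7, 8] to all $N$. Its solutions are bounded, occupy disjoint bonds, and exist precisely for the spectra (5.1).

Three cases remain open. For rationally dependent frequencies, condition (b) is sufficient, but a solution with particular phases might be regular without it. Travelling breathers that violate the hypotheses of Theorem 5 are not classified. Jordan blocks, including rogue waves, are not treated.

## Appendix A. Proof of Lemma 4

We treat polynomials as binary forms. Degrees are formal, and a drop in degree counts as a zero at $\infty$.

**Step 1: choice of the null polynomial.** Let $H$ be null and let $\Gamma=\gcd(H,H^*)$. The zeros of $\Gamma$ in $(0,\infty)$ have even order, so we may take $\Gamma\ge0$ there. Then $\Gamma^*=\Gamma$. Write $H=\Gamma H_0$, where $H_0\ge0$ on $[0,\infty)$ and $H_0$ is coprime to $H_0^*$. Put
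$$J=\{j:\Gamma(x_j)\ne0\},\qquad k=N-|J|,\qquad \Theta=\prod_{j\notin J}(x-x_j)(1-x_jx).$$
Since $\Theta^2$ divides $\Gamma$, we have $s=\deg\Gamma-4k\ge0$ and $J\ne\emptyset$.

Replace $\Gamma$ by $\Theta^2(1+x)^s$. The new $H$ is still null: for $j\in J$ the condition is $H_0(x_j)=R_j^2H_0^*(x_j)$, and for $j\notin J$ both terms vanish. By coprimality, $H(x_j)$ and $H^*(x_j)$ are nonzero for $j\in J$.

The form $H_0$ cannot vanish at both $0$ and $\infty$. Hence $H_0=\eta W^2p$, where $p>0$ on $[0,\infty]$ and all zeros of $W$ lie in $[0,\infty]$. The factor $\eta$ is either a constant or a linear form vanishing at $0$ or $\infty$. Let $\epsilon\in\{0,1\}$, $w$ and $d$ be the degrees of $\eta$, $W$ and $p$. Then
$$4k+s+2w+d+\epsilon=2N-1. \tag{A.1}$$

**Step 2: first variation.** Put $W_1=\Theta W$ and $p_1=(1+x)^sp$, so that $H=\eta W_1^2p_1$. For any real forms $W',p'$ of the same degrees as $W_1,p_1$, and small $|\tau|$,
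$$\eta(W_1+\tau W')^2(p_1+\tau p')\in\mathcal C.$$
The functional $L=\sum c_j\ell_j$ attains its minimum $0$ at $\tau=0$. Therefore $L(\eta W_1X)=0$ for $X=2W'p_1+W_1p'$. Since $W_1$ and $p_1$ are coprime, $X$ ranges over all forms of degree $2k+s+w+d$.

The terms with $j\notin J$ vanish, because $\Theta$ divides $W_1$. For the others we use $H(x_j)=R_j^2H^*(x_j)$. With $P=Wp$, this gives
$$\sum_{j\in J}\frac{c_jH(x_j)}{\Theta(x_j)(1+x_j)^sP(x_j)P^*(x_j)}\,(XP^*-X^*P)(x_j)=0. \tag{A.2}$$
By Lemma 3, all the weights in this sum are nonzero.

**Step 3: counting degrees.** Let $\delta=2k+s+2w+2d$. The forms $P$ and $P^*$ are coprime, so every form $Y$ of degree $\delta$ can be written as $X_1P^*+X_2P$. If $Y^*=-Y$, then $Y=XP^*-X^*P$ with $X=(X_1-X_2^*)/2$. Thus the weights in (A.2) annihilate all the forms
$$Y_m=(x-1)x^m(1+x)^{\delta-1-2m},\qquad0\le m<\lceil\delta/2\rceil.$$

The numbers $x_j/(1+x_j)^2$ are distinct, since the $x_j>1$ are. If $\lceil\delta/2\rceil\ge|J|$, a Vandermonde determinant would force the weights to vanish. Hence $\delta\le2|J|-2$, that is,
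$$4k+s+2w+2d\le2N-2.$$
Comparison with (A.1) gives $d\le\epsilon-1$. So $d=0$ and $\epsilon=1$, and then $s$ is even. Therefore $H$ is $\eta$ times a square, which means $H=U^2$ or $H=xU^2$. ∎
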